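\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}

\DeclareMathOperator{\rce}{rce}
\DeclareMathOperator{\resp}{resp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Phys}{\mathbf{Phys}}
\newcommand{\kin}{\mathrm{kin}}
\newcommand{\dyn}{\mathrm{dyn}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\Nb}{{\boldsymbol{N}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
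\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Dynamical locality from the time-slice axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A locally covariant theory is dynamically local if the observables that do not react to metric perturbations spacelike to a region are exactly those localised in it. This has so far been tested for free models, one at a time. We show that, in spacetime dimension $n\ge3$, the time-slice axiom alone lets the relative Cauchy evolution move local algebras along isotopies of a Cauchy surface. It follows that \emph{every} additive theory is dynamically local for connected regions of Minkowski space, and of any spacetime whose Cauchy surfaces are Euclidean domains. In all spatially non-compact spacetimes, dynamical locality of a causal theory follows from additivity and Haag duality. In spatially compact spacetimes, local charges form a further obstruction. For split theories with locally inner relative Cauchy evolution, dynamical locality is equivalent to additivity, duality and generation of the local algebras by the stress-energy tensor. Finally, the perturbative scalar field with polynomial self-interaction is dynamically local in all spacetimes, the free massless minimally coupled field being the only exception.
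\end{abstract}

\section{Introduction}

Locally covariant quantum field theory \cite{BFV03} describes a theory on all globally hyperbolic spacetimes at once, but does not ensure that it represents the same physics in all spacetimes (SPASs). Fewster and Verch \cite{FV12a} addressed this with an additional axiom, \emph{dynamical locality}. It requires two descriptions of the physics in a region $O$ to agree. The kinematic one treats $O$ as a spacetime in itself. The dynamical one collects the observables unaffected by changes of the metric at spacelike separation from $O$. Dynamically local theories have the SPASs property and obey a no-go theorem for natural states; see \cite[\S 8.4]{Rej26} for a recent account.

What is known about the validity of the axiom comes from examples. It holds for the free scalar field unless the mass and the curvature coupling both vanish \cite{FV12b,Fer13}, for the Wick polynomials of the massive field with minimal or conformal coupling \cite{Fer13}, for the Dirac field \cite{Fer13b} and, in a modified sense, for the scalar field with external sources \cite{FS15}. Fewster and Lang \cite{FL16} proved it for the reduced Maxwell theory and disproved it for the universal one. They suggested that it should be expected of theories of local observables, and should fail in the presence of observables of a global character. All these results rely on a linear field equation and an explicit stress-energy tensor. To our knowledge, the axiom has not been derived from general principles, nor established for any self-interacting theory.

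Our purpose is to determine when dynamical locality holds, without reference to a model. The starting point is that a metric with a large shift vector drags every causal curve along a prescribed flow, as in Alcubierre's spacetime \cite{Alc94}. By the time-slice axiom, the associated relative Cauchy evolution drags the local algebras along too, whatever the theory. Now suppose that an observable is insensitive to the metric outside a ball. We can contract its localisation region towards the ball without changing the observable, so it was localised there from the outset.

This is a deformation argument in the tradition of \cite{FNW81,Ver01}. Its closest predecessor is Fewster's use of spatial diffeomorphisms and interpolating spacetimes in the study of the distal split property \cite{Few15}. The additional point here is that the deformation can be confined to an arbitrarily small neighbourhood of the support of the flow. It can then be broken into small pieces, as in the fragmentation of diffeomorphisms.

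Dynamical locality is known to imply additivity \cite{FV12a}. What else it requires turns out to depend on the topology of space. If the Cauchy surfaces are Euclidean domains, as in the Minkowski, Kruskal and exterior Kerr spacetimes, then for connected regions nothing else is required (Theorem~\ref{thm:euclid}). If they are non-compact, a relative form of Haag duality suffices, and it is also necessary when the relative Cauchy evolution is locally inner (Theorem~\ref{thm:open}). Compact Cauchy surfaces force the absence of local charges (Theorem~\ref{thm:charge}), and for split theories this leads to a necessary and sufficient condition (Theorem~\ref{thm:split}). These results give a precise form to the picture proposed in \cite{FL16}. We also settle the question for the perturbatively interacting scalar field (Theorem~\ref{thm:int}). In particular, self-interaction restores dynamical locality to the massless minimally coupled field.

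Section~\ref{sec:lc} fixes the framework and Section~\ref{sec:move} constructs the metric perturbations. Spatially non-compact and compact spacetimes are treated in Sections~\ref{sec:open} and~\ref{sec:compact}, and the interacting field in Section~\ref{sec:int}. In Section~\ref{sec:disc} we discuss the hypotheses and draw consequences for natural states and for SPASs.

\section{Local covariance and dynamical locality}\label{sec:lc}

\subsection{Spacetimes and physical systems}

Fix $n=d+1\ge3$. The objects of $\Loc$ are the oriented, time-oriented, globally hyperbolic spacetimes $\Mb$ of dimension $n$ and signature $(+,-,\dots,-)$ with finitely many components. The morphisms are the isometric embeddings that preserve both orientations and have causally convex image. A morphism is \emph{Cauchy} if its image contains a Cauchy surface. We write $\OO(\Mb)$ for the set of non-empty open causally convex subsets with finitely many components, $D(S)$ for the Cauchy development of $S$, and $K^\perp=\Mb\setminus J(K)$.

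From now on, Cauchy surfaces are smooth and spacelike. A \emph{ball} is a smoothly embedded closed $d$-ball in a Cauchy surface. A \emph{multi-ball} $C$ is a finite disjoint union of balls in one Cauchy surface, and $C^\circ$ is its interior in that surface. A \emph{thickening} of $C$ is a multi-ball obtained by adding a collar to each component. We use two results of Bernal and S\'anchez \cite[Thms 1.1, 1.2, Rem.~4.14]{BS06}.
\begin{itemize}
\item Given a Cauchy surface $\Sigma$, we may write $\Mb$ in \emph{standard form}: the manifold is $\RR\times\Sigma$, the metric is $g=\beta\,dt^2-k_t$, the level sets of $t$ are Cauchy surfaces, and $\Sigma$ is the level $t=0$.
\item Every compact acausal spacelike hypersurface with boundary lies in a Cauchy surface. So the multi-balls of $\Mb|_O$ are the multi-balls of $\Mb$ contained in $O$, and a finite union of causally disjoint multi-balls is a multi-ball.
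\end{itemize}
For an open set $G\subseteq\Sigma$, let $\Diff(G)$ be the group generated by the flows of vector fields compactly supported in $G$. If $G$ is connected, this group can move any multi-ball in $G$ into any non-empty open subset of $G$: shrink the components and push them along disjoint arcs. In particular, every multi-ball in $G$ lies in the interior of a ball in $G$. By the disc theorem \cite{Pal60}, any two balls in a connected manifold are related by a diffeomorphism.

The category $\Phys$ may be any of the following: pre-symplectic spaces or unital $*$-algebras, with injective morphisms and the discrete metric; unital $C^*$-algebras, with injective morphisms and the norm metric; or complete torsion-free unital $*$-algebras over $\CC[[\lambda]]$, with the $\lambda$-adic metric and isometric morphisms. In each case the morphisms are isometries with closed range. Subobjects are identified with their images, and `generated' includes taking the closure.

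By a \emph{theory} we mean a functor $\A:\Loc\to\Phys$ obeying the \emph{time-slice axiom}, that is, sending Cauchy morphisms to isomorphisms. For $O\in\OO(\Mb)$, the \emph{kinematic} subobject $\A^{\kin}(\Mb;O)$ is the image of $\A(\Mb|_O)$ in $\A\Mb$. A theory of algebras is \emph{causal} if the kinematic algebras of causally disjoint regions commute.

Call a non-empty open subset $U$ of a Cauchy surface $\Sigma$ \emph{admissible} if it has finitely many components, and put
\[
\A(\Mb;U):=\A^{\kin}(\Mb;D(U)).
\]
The letters $U$ and $W$ always denote admissible sets, and $W\Subset U$ means that $\overline W$ is a compact subset of $U$. If $U\subseteq O\in\OO(\Mb)$, the inclusion of $D(U)\cap O$ in $D(U)$ is Cauchy. Therefore
\begin{equation}\label{eq:iso}
U\subseteq O\quad\Longrightarrow\quad\A(\Mb;U)\subseteq\A^{\kin}(\Mb;O).
\end{equation}
For the same reason, if $\psi:\Mb\to\Nb$ is a morphism and both $U$ and $\psi(U)$ are admissible, then
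\begin{equation}\label{eq:cov}
(\A\psi)\,\A(\Mb;U)=\A(\Nb;\psi(U)).
\end{equation}

\subsection{The relative Cauchy evolution}

Let $H(\Mb)$ be the set of compactly supported symmetric tensor fields $h$ for which $g+h$ defines a globally hyperbolic spacetime $\Mb[h]$, and let $H(\Mb;N)$ consist of those supported in $N$. The regions $\Mb\setminus J^\mp(\supp h)$ embed by Cauchy morphisms in both $\Mb$ and $\Mb[h]$. They therefore induce a future and a past identification $\tau_h^\pm:\A\Mb\to\A(\Mb[h])$. The \emph{relative Cauchy evolution} is
\[
\rce_\Mb[h]=(\tau_h^-)^{-1}\circ\tau_h^+ .
\]
We need the following properties from \cite[\S 3]{FV12a}.
\begin{itemize}
\item[(R1)] $\rce_\Mb[h]$ fixes $\A^{\kin}(\Mb;O)$ pointwise if $O\subseteq(\supp h)^\perp$.
\item[(R2)] For $\psi:\Mb\to\Nb$ and $h\in H(\Mb)$, we have $\psi_*h\in H(\Nb)$ and $\rce_\Nb[\psi_*h]\circ\A\psi=\A\psi\circ\rce_\Mb[h]$.
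\item[(R3)] Natural transformations between theories intertwine their relative Cauchy evolutions.
\end{itemize}
Every element of $H(\Nb;\psi(\Mb))$ arises as in (R2), because a perturbation supported in an open causally convex set leaves that set causally convex.

\begin{defn}
The \emph{response set} $\resp(a)$ of $a\in\A\Mb$ is the set of points $p$ such that, for every neighbourhood $N$ of $p$, there is $h\in H(\Mb;N)$ with $\rce_\Mb[h]a\neq a$.
\end{defn}

From (R1), (R2) and the injectivity of $\A\psi$, we obtain
\begin{equation}\label{eq:resp}
\resp(a)\cap\Sigma\subseteq\overline W\quad\text{if }W\subseteq\Sigma,\ a\in\A(\Mb;W);\qquad
\psi^{-1}\bigl(\resp((\A\psi)a)\bigr)=\resp(a).
\end{equation}

\subsection{The dynamical net and additivity}

For compact $K$, let $\A^\bullet(\Mb;K)$ be the set of elements fixed by $\rce_\Mb[h]$ for all $h\in H(\Mb;K^\perp)$. As in \cite{FL16}, $\KK(\Mb;O)$ denotes the set of compact $K\subseteq O$ covered by finitely many causally disjoint sets $D(B_i)$, where each $B_i\subseteq O$ is the interior of a ball. The \emph{dynamical} subobject $\A^{\dyn}(\Mb;O)$ is generated by the $\A^\bullet(\Mb;K)$ with $K\in\KK(\Mb;O)$. The theory is \emph{dynamically local in $\Mb$} if $\A^{\dyn}(\Mb;O)=\A^{\kin}(\Mb;O)$ for all $O\in\OO(\Mb)$, and \emph{dynamically local} if this holds in every $\Mb$.

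We call $\A$ \emph{additive} if each $\A\Mb$ is generated by the $\A(\Mb;C^\circ)$, where $C$ runs over all multi-balls in $\Mb$. The next lemma is largely a reformulation of results in \cite[\S 6]{FV12a}.

\begin{lem}\label{lem:red}
(a) $\A^{\dyn}(\Mb;O)$ is generated by the $\A^\bullet(\Mb;C)$ for multi-balls $C\subseteq O$. If $O$ is connected, balls suffice.

(b) Every dynamically local theory is additive.

(c) If $\A$ is additive, then $\A^{\kin}(\Mb;O)\subseteq\A^{\dyn}(\Mb;O)$ for all $O$, and $\bigcup_{W\Subset\Sigma}\A(\Mb;W)$ is dense in $\A\Mb$ for every Cauchy surface $\Sigma$.

(d) An additive theory is dynamically local in $\Mb$ if and only if
\begin{equation}\label{eq:star}
\A^\bullet(\Mb;C)\subseteq\A(\Mb;U)\qquad\text{for all multi-balls $C$ and admissible $U\supseteq C$.}
\end{equation}
\end{lem}
\begin{proof}
(a) A multi-ball in $O$ has a thickening in $O$ and so belongs to $\KK(\Mb;O)$. Conversely, let $K\subseteq\bigcup_iD(B_i)$ as above, with $B_i$ in the Cauchy surface $\Sigma_i$. The set $J(K\cap D(B_i))\cap\Sigma_i$ is a compact subset of $B_i$, and hence lies in a ball $C_i\subseteq B_i$. Then $C=\bigcup_iC_i$ is a multi-ball with $J(K)\subseteq J(C)$, so $\A^\bullet(\Mb;K)\subseteq\A^\bullet(\Mb;C)$. If $O$ is connected, $C$ lies in a connected Cauchy surface of $\Mb|_O$ and can be enlarged to a ball there.

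(b) By (a), $\A\Mb$ is generated by the $\A^\bullet(\Mb;C)$. If $C_1$ is a thickening of $C$, then $\A^\bullet(\Mb;C)\subseteq\A^{\dyn}(\Mb;D(C_1^\circ))=\A(\Mb;C_1^\circ)$.

(c) By additivity in $\Mb|_O$ and \eqref{eq:cov}, $\A^{\kin}(\Mb;O)$ is generated by the $\A(\Mb;C^\circ)$ with $C\subseteq O$. These lie in $\A^\bullet(\Mb;C)$ by (R1). Next, \eqref{eq:iso} gives $\A(\Mb;C^\circ)\subseteq\A(\Mb;W)$ whenever $W\supseteq J(C)\cap\Sigma$. Density follows because the $\A(\Mb;W)$ form a directed family.

(d) Necessity follows by taking $O=D(U)$. Sufficiency follows from (a), (c) and \eqref{eq:iso}.
\end{proof}

\section{Moving observables with the metric}\label{sec:move}

Throughout this section, $\Mb$ is in standard form with respect to $\Sigma$.

\subsection{Some preliminaries on deformations}

\begin{lem}\label{lem:gh}
Let $g'$ be a Lorentzian metric on $\RR\times\Sigma$ which equals $g$ outside a compact set $L$ and makes the level sets of $t$ spacelike. Then these level sets are Cauchy surfaces for $g'$, and $g'-g\in H(\Mb)$.
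\end{lem}
\begin{proof}
As $dt$ is $g'$-timelike, an inextendible $g'$-causal curve can be parameterised by $t\in(t_-,t_+)$. Its speed in a complete auxiliary Riemannian metric is bounded while it is within distance $1$ of $L$. Suppose $t_+<\infty$. If the curve meets $L$ at times arbitrarily close to $t_+$, the speed bound gives it a future endpoint, which is impossible. Otherwise a final segment is a future-inextendible $g$-causal curve on which $t$ is bounded, which is also impossible. Thus $t_+=\infty$, and likewise $t_-=-\infty$.
\end{proof}

The next lemma transplants a piece of $\Mb$ into a spacetime of different topology.

\begin{lem}\label{lem:plant}
Let $W\Subset\Sigma$, and let $\iota$ be an orientation-preserving embedding of a neighbourhood of $\overline W$ in an oriented $d$-manifold $\Sigma'$ with finitely many components. Then there are a region $Z\in\OO(\Mb)$ with Cauchy surface $W$, a spacetime $\Mb'$ with Cauchy surface $\Sigma'$, and a morphism $\psi:\Mb|_Z\to\Mb'$ equal to $\iota$ on $W$.
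\end{lem}
\begin{proof}
Use $\iota$ as an identification. Let $g_0=dt^2-k_0$, with $k_0$ a complete metric on $\Sigma'$. Put $g'=\chi g+(1-\chi)g_0$, where $0\le\chi\le1$ is compactly supported in the identified region and equals $1$ on $[-1,1]\times\overline W$. By Lemma~\ref{lem:gh}, $g'$ defines a spacetime $\Mb'$ in standard form.

The lines $\RR\times\{x\}$ are timelike for both $g$ and $g'$, so both Cauchy developments of $W$ lie in $\RR\times W$. Let $p\in D_\Mb(W)$ with $|t(p)|<1$, and follow a $g'$-causal curve from $p$ towards $t=0$. Up to any first exit from $\RR\times W$, the curve is $g$-causal and therefore stays in $D_\Mb(W)$. So there is no such exit, and $p\in D_{\Mb'}(W)$. The converse holds by symmetry. Hence
\[
Z:=D_\Mb(W)\cap\{|t|<1\}=D_{\Mb'}(W)\cap\{|t|<1\}
\]
is causally convex in both spacetimes, and the two metrics agree on it.
\end{proof}

\subsection{The relative Cauchy evolution follows isotopies}

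\begin{lem}\label{lem:shift}
Let $\A$ be any theory and $X$ a compactly supported vector field on $\Sigma$, with flow $\varphi_s$. Suppose that $W\Subset\Sigma$ and $\varphi_1(\overline W)\subseteq U\subseteq\Sigma$. Then, for every neighbourhood $N$ of $\{0\}\times\supp X$ in $\Mb$, there is $h\in H(\Mb;N)$ such that
\[
\rce_\Mb[h]\,\A(\Mb;W)\subseteq\A(\Mb;U).
\]
\end{lem}
\begin{proof}
Choose $U_1$ with $\varphi_1(\overline W)\subseteq U_1\Subset U$, and a non-negative $\rho\in C_0^\infty(0,1)$ of integral $1$. For $0<\varepsilon<1$, define a Lorentzian metric $g_\varepsilon$ by assigning to the vector $\alpha\partial_t+v$, $v\in T\Sigma$, the square
\begin{equation}\label{eq:warp}
\beta\alpha^2-\bigl|v+\alpha\,\varepsilon^{-1}\rho(-t/\varepsilon)X\bigr|_{k_t}^2 .
\end{equation}
Then $h=g_\varepsilon-g$ is compactly supported in $(-\varepsilon,0)\times\supp X$. By Lemma~\ref{lem:gh}, it belongs to $H(\Mb;N)$ for small $\varepsilon$.

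Let $t\mapsto(t,x(t))$ be an inextendible $g_\varepsilon$-causal curve with $x(0)\in\overline W$. Put $y(s)=x(-\varepsilon s)$ for $0\le s\le1$. By \eqref{eq:warp},
\[
\dot y(s)=\rho(s)X(y(s))+\varepsilon w(s),\qquad |w(s)|_{k_{-\varepsilon s}}\le\sqrt\beta .
\]
Measure lengths in a complete auxiliary metric on $\Sigma$. Let $L=\overline W\cup\supp X$ and let $L_1$ be its closed unit neighbourhood. While $y$ is in $L_1$, we have $|w|\le c$, with $c$ independent of $\varepsilon$ and of the curve. On $L_1\setminus L$ the speed of $y$ is thus at most $c\varepsilon$, so $y$ stays in $L_1$ once $c\varepsilon<1$.

Set $z(s)=\varphi_{-\sigma(s)}(y(s))$, where $\sigma(s)=\int_0^s\rho$. Then $\dot z=\varepsilon\,(\varphi_{-\sigma})_*w$. The differentials of $\varphi_s$ are uniformly bounded for $|s|\le1$, so $y(1)=\varphi_1(z(1))$ lies within $O(\varepsilon)$ of $\varphi_1(x(0))$, uniformly over all such curves. For small $\varepsilon$ this proves the first of the inclusions
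\begin{equation}\label{eq:dep}
\{0\}\times W\subseteq D_{\Mb[h]}(\{-\varepsilon\}\times U_1),\qquad
\{-\varepsilon\}\times U_1\subseteq D_\Mb(\{0\}\times U).
\end{equation}
The second follows from the same estimate with $X=0$ and time reversed.

The surfaces $t=0$ and $t=-\varepsilon$ lie to the future and to the past of $\supp h$, respectively. Using \eqref{eq:cov}, \eqref{eq:iso} and \eqref{eq:dep}, we find
\begin{align*}
\tau_h^+\A(\Mb;W)&=\A(\Mb[h];\{0\}\times W)\subseteq\A(\Mb[h];\{-\varepsilon\}\times U_1)\\
&=\tau_h^-\A(\Mb;\{-\varepsilon\}\times U_1)\subseteq\tau_h^-\A(\Mb;U).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:move}
Let $\A$ be any theory, $a\in\A\Mb$, and $G\subseteq\Sigma$ an open set disjoint from $\resp(a)$. Suppose that $W\Subset\Sigma$ and that $\varphi(\overline W)\subseteq U\subseteq\Sigma$ for some $\varphi\in\Diff(G)$. Then there is a finite product $\gamma$ of relative Cauchy evolutions with
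\[
\gamma a=a\qquad\text{and}\qquad\gamma\,\A(\Mb;W)\subseteq\A(\Mb;U).
\]
\end{prop}
\begin{proof}
Let $\mathscr N$ be the family of open sets $N\subseteq\Mb$ such that $\rce_\Mb[h]a=a$ for all $h\in H(\Mb;N)$. It covers $G$. By a partition of unity, any vector field compactly supported in $G$ is a finite sum of vector fields, each supported in a member of $\mathscr N$. By the Lie--Trotter formula \cite[\S 4.1]{AMR88}, its time-one flow is a uniform limit of compositions of flows of the summands. The condition $\varphi(\overline W)\subseteq U$ survives small uniform changes of $\varphi$. We may therefore assume that $\varphi=\varphi^{(r)}\circ\dots\circ\varphi^{(1)}$, where $\varphi^{(j)}$ is the time-one flow of a vector field compactly supported in some $N_j\in\mathscr N$.

Put $W_0=W$ and $W_r=U$. Working downwards from $j=r-1$, choose neighbourhoods $W_j\Subset\Sigma$ of $\varphi^{(j)}\circ\dots\circ\varphi^{(1)}(\overline W)$ with $\varphi^{(j+1)}(\overline{W_j})\subseteq W_{j+1}$. Lemma~\ref{lem:shift} provides $h_j\in H(\Mb;N_j)$ such that $\rce_\Mb[h_j]$ maps $\A(\Mb;W_{j-1})$ into $\A(\Mb;W_j)$. Take $\gamma=\rce_\Mb[h_r]\circ\dots\circ\rce_\Mb[h_1]$.
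\end{proof}

\section{Dynamical locality in spatially non-compact spacetimes}\label{sec:open}

\subsection{Additivity suffices over Euclidean domains}

We say that $\Mb$ has \emph{Euclidean type} if its Cauchy surfaces are diffeomorphic to the interior of a compact connected $d$-dimensional submanifold with boundary $\Omega\subseteq\RR^d$. This is a condition on the underlying manifold only. It allows $\RR^d$, $\RR\times S^{d-1}$ and $\RR^d$ with finitely many punctures, with arbitrary globally hyperbolic metrics.

\begin{thm}\label{thm:euclid}
Let $\A$ be an additive theory and $\Mb$ a spacetime of Euclidean type. For a ball $C$ in a Cauchy surface $\Sigma$, and $a\in\A\Mb$, the following are equivalent:
\begin{enumerate}
\item[(i)] $a\in\A^\bullet(\Mb;C)$;
\item[(ii)] $\resp(a)\cap\Sigma\subseteq C$;
\item[(iii)] $a\in\A(\Mb;U)$ for every admissible $U$ with $C\subseteq U\subseteq\Sigma$.
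\end{enumerate}
Moreover, $\A^{\dyn}(\Mb;O)=\A^{\kin}(\Mb;O)$ for every connected $O\in\OO(\Mb)$.
\end{thm}
\begin{proof}
(i) implies (ii) because $C^\perp$ is an open neighbourhood of $\Sigma\setminus C$. If (iii) holds and $h\in H(\Mb;C^\perp)$, choose $U$ disjoint from $J(\supp h)$ and apply (R1) to obtain (i). We now assume (ii) and prove (iii) in two steps.

\emph{Step 1: $a$ is localised in a relatively compact set.} Identify $\Sigma$ with the interior of $\Omega$, preserving orientation. Choose a collar $\partial\Omega\times[0,2)$ disjoint from $C$, and let $W\Subset\Sigma$ be the complement of $\partial\Omega\times[0,1]$. By Lemma~\ref{lem:red}(c), $a=\lim a_j$ with $a_j\in\A(\Mb;W_j)$ and $W_j\Subset\Sigma$. An inward flow along the collar, compactly supported in $\partial\Omega\times(0,2)$, carries $\overline{W_j}$ into $W$. Proposition~\ref{prop:move} gives isometries $\gamma_j$ with $\gamma_ja=a$ and $\gamma_ja_j\in\A(\Mb;W)$. Then $\gamma_ja_j\to a$, and so $a\in\A(\Mb;W)$.

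\emph{Step 2: contraction in $\RR^d$.} Choose $W'$ with $W\Subset W'\Subset\Sigma$, and apply Lemma~\ref{lem:plant} to $W'$ and $\Sigma'=\RR^d$. The element $a$ comes from a unique element of $\A(\Mb|_Z)$, whose image $a'$ in $\A\Mb'$ lies in $\A(\Mb';W)$ by \eqref{eq:cov}. By \eqref{eq:resp}, $\resp(a')\cap\RR^d$ lies in $\overline W$, and $\resp(a')$ agrees with $\resp(a)$ on $W'$. Hence $\resp(a')\cap\RR^d\subseteq C$.

We may assume that $U\subseteq W$. By the disc theorem, there are global coordinates on $\RR^d$ in which $C$ is the unit ball. A radial flow compactly supported in $\RR^d\setminus C$ then carries $\overline W$ into $U$. Proposition~\ref{prop:move}, applied in $\Mb'$, gives $a'=\gamma a'\in\A(\Mb';U)$. As $\A\psi$ is injective, \eqref{eq:cov} yields $a\in\A(\Mb;U)$.

The last assertion follows from (i)$\Rightarrow$(iii), \eqref{eq:iso} and Lemma~\ref{lem:red}(a),(c).
\end{proof}

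For connected regions in these spacetimes, therefore, dynamical locality asks nothing beyond additivity, which it implies. The proof uses no field equation, no state and no commutation relation. It does not even use continuity of $\rce_\Mb[h]$ in $h$.

\subsection{Dynamical locality and Haag duality}

In the rest of this section and in the next, $\A$ is a theory of algebras.

\begin{defn}
$\A$ obeys \emph{duality} in $\Mb$ if, for every multi-ball $C$ and admissible $U\supseteq C$, each element of $\A\Mb$ commuting with $\A^{\kin}(\Mb;C^\perp)$ lies in $\A(\Mb;U)$. The relative Cauchy evolution is \emph{locally inner} if, for all $\Mb$, all $O\in\OO(\Mb)$ and all $h\in H(\Mb;O)$, it is implemented by a unitary in $\A^{\kin}(\Mb;O)$.
\end{defn}

This is a weak form of Haag duality: the commutant is taken within $\A\Mb$, and the region may be slightly enlarged. Local innerness expresses, in exponentiated form, that the stress-energy tensor is a local observable.

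\begin{thm}\label{thm:open}
Let $\A$ be additive and causal, and suppose that the Cauchy surfaces of $\Mb$ have no compact component. Then $\A^\bullet(\Mb;C)$ commutes with $\A^{\kin}(\Mb;C^\perp)$ for every multi-ball $C$. Consequently, duality in $\Mb$ implies dynamical locality in $\Mb$. If the relative Cauchy evolution is locally inner, then
\begin{equation}\label{eq:comm}
\A^\bullet(\Mb;C)=\A^{\kin}(\Mb;C^\perp)'\cap\A\Mb ,
\end{equation}
and the two properties are equivalent.
\end{thm}
\begin{proof}
Let $a\in\A^\bullet(\Mb;C)$. By additivity in $\Mb|_{C^\perp}$, it suffices to show that $a$ commutes with each $b\in\A(\Mb;B^\circ)$, where $B\subseteq C^\perp$ is a multi-ball. Choose a Cauchy surface $\Sigma$ containing $B\cup C$, and write $a=\lim a_j$ with $a_j\in\A(\Mb;W_j)$ and $W_j\Subset\Sigma$.

As $d\ge2$, removing $C$ disconnects no component of $\Sigma$. So no component of $\Sigma\setminus C$ is contained in $\overline{W_j}$, and some element of $\Diff(\Sigma\setminus C)$ moves $B$ into an admissible set $U_j$ disjoint from $W_j$. By Proposition~\ref{prop:move}, there are isometric automorphisms $\gamma_j$ fixing $a$ with $\gamma_jb\in\A(\Mb;U_j)$. Causality gives $[a_j,\gamma_jb]=0$, that is, $[\gamma_j^{-1}a_j,b]=0$. Since $\gamma_j^{-1}a_j\to a$, we conclude that $[a,b]=0$.

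Duality now gives \eqref{eq:star}. In the locally inner case, an element commuting with $\A^{\kin}(\Mb;C^\perp)$ is fixed by $\rce_\Mb[h]$ for all $h\in H(\Mb;C^\perp)$. This proves \eqref{eq:comm}, which makes \eqref{eq:star} identical to duality.
\end{proof}

The first two assertions also hold for pre-symplectic spaces, with symplectic orthogonality in place of commutation. Combining the last step of the proof with Theorem~\ref{thm:euclid}, we find that duality can itself be derived in some cases.

\begin{cor}
An additive theory with locally inner relative Cauchy evolution obeys duality for all balls in spacetimes of Euclidean type.
\end{cor}

\section{The obstruction in spatially compact spacetimes}\label{sec:compact}

On a compact Cauchy surface, observables cannot be moved off to infinity, and a conserved charge may be insensitive to the metric without being central. This obstruction can already be detected in the local algebras.

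\begin{defn}
Let $C$ be a multi-ball in $\Mb$ and $C_1$ a thickening of it. A \emph{local charge} is an element $q\in\A(\Mb;C_1^\circ)$ which is fixed by $\rce_\Mb[h]$ for all $h\in H(\Mb;D(C^\circ))$ but does not commute with $\A(\Mb;C^\circ)$.
\end{defn}

The model for this is a conserved current integrated over a region slightly larger than $C$, as in the local form of Noether's theorem \cite{BDL86}. For example, the massless minimally coupled field is a local charge when it is smeared so that the associated classical solution equals $1$ on $D(C^\circ)$.

\begin{thm}\label{thm:charge}
An additive causal theory that is dynamically local in all spatially compact spacetimes has no local charges, in any spacetime.
\end{thm}
\begin{proof}
Let $q\in\A(\Mb;C_1^\circ)$ be fixed by the perturbations in $D(C^\circ)$. Apply Lemma~\ref{lem:plant} with $W=C_1^\circ$, taking $\Sigma'$ to be a disjoint union of $d$-spheres, one for each component of $C$. Let $q'\in\A\Mb'$ correspond to $q$.

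Choose a multi-ball $B$ consisting of one ball in each component of $C^\circ$. The Cauchy developments of shrinking balls shrink to a point, so we can arrange that $D_{\Mb'}(B^\circ)\subseteq Z\cap D_\Mb(C^\circ)$. By the disc theorem, $K=\Sigma'\setminus B^\circ$ is a multi-ball, and $K^\perp=D_{\Mb'}(B^\circ)$. Thus $q'\in\A^\bullet(\Mb';K)$ by (R2).

Let $B_0$ consist of one ball in each component of $B^\circ$. Dynamical locality in $\Mb'$ gives $q'\in\A(\Mb';\Sigma'\setminus B_0)$, so $q'$ commutes with $\A(\Mb';B_0^\circ)$. By injectivity, $q$ commutes with $\A(\Mb;B_0^\circ)$.

For any $W_0\Subset C^\circ$, an element of $\Diff(C^\circ)$ contracts $\overline{W_0}$ into $B_0^\circ$. By Proposition~\ref{prop:move}, an automorphism fixing $q$ maps $\A(\Mb;W_0)$ into $\A(\Mb;B_0^\circ)$. So $q$ commutes with every such $\A(\Mb;W_0)$. Their union is dense in $\A(\Mb;C^\circ)$, by Lemma~\ref{lem:red}(c) applied to the spacetime $D(C^\circ)$.
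\end{proof}

There is a converse in the operator-algebraic setting. Call a theory of $C^*$-algebras \emph{split} if each $\A\Mb$ comes with a faithful unital representation in which, for every multi-ball $C$ and thickening $C_1$, there is a type I factor $\mathcal N$ with
\[
\A(\Mb;C^\circ)\subseteq\mathcal N\subseteq\A(\Mb;C_1^\circ).
\]
If the relative Cauchy evolution is locally inner, let $\T(\Mb;C^\circ)$ be the von Neumann algebra generated by the unitaries in $\A(\Mb;C^\circ)$ that implement $\rce_\Mb[h]$ for some $h\in H(\Mb;D(C^\circ))$. This is the local algebra of the stress-energy tensor.

\begin{thm}\label{thm:split}
A causal split theory with locally inner relative Cauchy evolution is dynamically local if and only if it is additive, obeys duality in every spacetime, and satisfies
\begin{equation}\label{eq:gen}
\A(\Mb;C^\circ)''=\T(\Mb;C^\circ)\qquad\text{for all $\Mb$ and all multi-balls $C$.}
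\end{equation}
\end{thm}
\begin{proof}
Suppose that $\A$ is dynamically local. It is additive by Lemma~\ref{lem:red}(b). An element commuting with $\A^{\kin}(\Mb;C^\perp)$ lies in $\A^\bullet(\Mb;C)$ by local innerness, so \eqref{eq:star} gives duality. Write $\T=\T(\Mb;C^\circ)$ and take $\mathcal N$ as above, so that $\T\subseteq\mathcal N$. Each $q\in\T'\cap\mathcal N$ lies in $\A(\Mb;C_1^\circ)$ and is fixed by the perturbations in $D(C^\circ)$. By Theorem~\ref{thm:charge}, it commutes with $\A(\Mb;C^\circ)$. The bicommutant theorem in the type I factor $\mathcal N$ now gives
\[
\A(\Mb;C^\circ)\subseteq(\T'\cap\mathcal N)'\cap\mathcal N=\T ,
\]
which proves \eqref{eq:gen}.

Conversely, assume the three conditions and let $a\in\A^\bullet(\Mb;C)$. For any multi-ball $B\subseteq C^\perp$ we have $D(B^\circ)\subseteq C^\perp$. So $a$ commutes with $\T(\Mb;B^\circ)$, and hence with $\A(\Mb;B^\circ)$. By additivity it commutes with $\A^{\kin}(\Mb;C^\perp)$, and duality yields \eqref{eq:star}.
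\end{proof}

Whether the observables are generated by the energy and momentum densities is an old question in algebraic quantum field theory; see \cite{CC01} and the references there. For theories of this kind, it is exactly what dynamical locality demands beyond additivity and duality.

\section{Dynamical locality of the interacting scalar field}\label{sec:int}

Perturbative theories are not operator-algebraic, so Theorem~\ref{thm:split} does not apply to them. To cover all spacetimes, including the compact ones, we determine the charges of the free theory and then ask whether they survive the interaction.

\subsection{The algebra of Wick polynomials}

Let $P=\Box+m^2+\xi R$, with $m\ge0$ and $\xi\in\RR$. Write $E$ for its retarded minus advanced Green's operator and $\Sol(\Mb)=EC_0^\infty(\Mb;\RR)$. We recall the theory $\W$ of Wick polynomials \cite{HW01,CF09,Fer13}.

The elements of $\W\Mb$ are finite sums of normal-ordered products of $k\ge0$ fields. These are smeared with symmetric, compactly supported distributions $w$ on $\Mb^k$ whose wave-front sets avoid $\overline V{}_+^{\,k}\cup\overline V{}_-^{\,k}$, where $\overline V_\pm$ are the closed light cones. An element of degree at most $k$, with top kernel $w$, has the \emph{symbol} $p(\phi)=w(\phi^{\otimes k})$, $\phi\in\Sol(\Mb)$. The symbol is independent of the normal ordering, vanishes exactly when the degree is less than $k$, and is multiplicative. The relative Cauchy evolution preserves degrees and acts on symbols by $p\mapsto p\circ R_h$. Here $R_h\phi$ is obtained by propagating $\phi$ from the past to the future through $\Mb[h]$.

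Let $\chi$ be a \emph{step function}: a smooth function of $t$, in some standard form, that equals $0$ at early and $1$ at late times. Then
\begin{equation}\label{eq:slice}
w'=([P,\chi]E)^{\otimes k}w
\end{equation}
is again an allowed kernel and has the same symbol as $w$; cf.\ \cite[Prop.~1]{CF09}.

For $k\ge1$, the derivative of $p$ at $\phi$ in the direction $Ef$ is $\int\zeta_\phi f\,\vol$, where
\[
\zeta_\phi=-kE\bigl(w(\phi^{\otimes(k-1)}\otimes\,\cdot\,)\bigr).
\]
The distribution in brackets has no causal covectors in its wave-front set. By propagation of singularities, $\zeta_\phi$ is a smooth complex solution with spacelike compact support. It depends polynomially on $\phi$.

\begin{lem}\label{lem:symbol}
(a) $\W$ is additive. (b) Let $C\subseteq U$ be a multi-ball. If $\zeta_\phi$ vanishes on $C^\perp$ for all $\phi$, then $p$ is the symbol of an element of $\W(\Mb;U)$.
\end{lem}
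\begin{proof}
(a) The distribution $E^{\otimes k}w$ is supported in $J(L)^k$ for a compact $L\subseteq\Sigma$. Any $k$ points of $\Sigma$ lie in the interior of a multi-ball, so finitely many sets $D(C_j^\circ)^k$ cover $L^k$. They also cover $\supp w'$ if $\chi$ varies only close enough to $\Sigma$. Decompose $w'$ with a symmetric partition of unity, and use induction on the degree.

(b) By polarisation and symmetry, $E^{\otimes k}w$ is supported in $J(C)^k$. If $\chi$ varies only close enough to a Cauchy surface containing $U$, then $w'$ is supported in $D(U)^k$.
\end{proof}

When $m=\xi=0$, let $\Mb_i$ be the spatially compact components of $\Mb$. Let $\chi_i$ be a step function on $\Mb_i$, extended by zero, and let $Q_i\in\W\Mb$ be the field smeared with $\Box\chi_i$. This element does not depend on the step function, and is therefore fixed by every relative Cauchy evolution. Its symbol $q_i$ is, up to sign, the flux of $\nabla\phi$ through a Cauchy surface of $\Mb_i$, and $q_i(Ef)=-\int_{\Mb_i}f\,\vol$. We use multi-index notation $Q^\alpha$ and $q^\alpha$.

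The next proof begins, as in \cite{FV12b,Fer13}, by passing to the classical stress-energy tensor.

\begin{lem}\label{lem:wick}
Let $C\subseteq U$ be a multi-ball, and suppose that $a\in\W\Mb$ satisfies $\rce_\Mb[h]a-a\in\CC1$ for all $h\in H(\Mb;C^\perp)$. If $(m,\xi)\ne(0,0)$, then $a\in\W(\Mb;U)$. If $m=\xi=0$, then $a$ is a finite sum $\sum_\alpha Q^\alpha c_\alpha$ with $c_\alpha\in\W(\Mb;U)$.
\end{lem}
\begin{proof}
We use induction on the degree $k$ of $a$, the case $k=0$ being trivial. For $k\ge1$, the symbol obeys $p\circ R_{sh}=p$ for every symmetric $h$ compactly supported in $C^\perp$ and all small $s$. The derivative of $R_{sh}\phi$ at $s=0$ is $-E\dot P_h\phi$, where $\dot P_h$ is the first variation of $P$. Hence $\int\zeta_\phi\dot P_h\phi\,\vol=0$ for all such $h$. In other words, the polarised stress-energy tensor of $\phi$ and $\zeta=\zeta_\phi$ vanishes on $C^\perp$. We need only the consequence that
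\begin{equation}\label{eq:T}
\nabla_{(a}\phi\nabla_{b)}\zeta+c_1\nabla_a\nabla_b(\phi\zeta)+c_2R_{ab}\phi\zeta\quad\text{is proportional to $g_{ab}$ on $C^\perp$.}
\end{equation}
Here $c_1$ and $c_2$ equal $\xi$ up to conventional signs. Fix $y\in C^\perp$.

\emph{The case $\xi\neq0$.} As $d\ge2$, there is a Cauchy surface through $y$ that is not umbilic at $y$. Choose $\phi_0\in\Sol(\Mb)$ vanishing on it, with $d\phi_0(y)\ne0$. Let $\phi=\phi_0+s\phi_1$, with $\phi_1\in\Sol(\Mb)$ arbitrary and $s$ small. Near $y$, the zero set of $\phi$ is a spacelike hypersurface $S\subseteq C^\perp$ without umbilic points, and $y\in D(S)$.

Near $S$, let $\Pi$ restrict a symmetric tensor to $\ker d\phi$ and remove its trace there. The absence of umbilic points means that $\Pi\nabla\nabla\phi$ is nowhere zero on $S$. Applying $\Pi$ to \eqref{eq:T} gives
\[
\zeta\,\Pi\nabla\nabla\phi+\phi\,\Pi\bigl(\nabla\nabla\zeta\pm\zeta\,\mathrm{Ric}\bigr)=0 .
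\]
Thus $\zeta=0$ on $S$, and we may write $\zeta=\phi\,\zeta'$ with $\zeta'$ smooth. Substituting and dividing by $\phi$, we obtain $2\zeta'\,\Pi\nabla\nabla\phi=0$ on $S$. So $\zeta$ has vanishing Cauchy data on $S$, and $\zeta(y)=0$. The polynomial $s\mapsto\zeta_{\phi_0+s\phi_1}(y)$ therefore vanishes identically. Its coefficient of $s^{k-1}$ is $\zeta_{\phi_1}(y)$. Hence $\zeta_\phi=0$ on $C^\perp$ for all $\phi$.

\emph{The case $\xi=0$.} The tensor in \eqref{eq:T} has rank at most $2<n$, so it must vanish. Thus $d\zeta_\phi(y)=0$ whenever $d\phi(y)\ne0$, and then for all $\phi$ by polynomial dependence. So $\zeta_\phi$ is locally constant on $C^\perp$. If $m>0$, the field equation forces it to vanish there.

If $m=0$, then $\zeta_\phi$ is constant on each connected set $C^\perp\cap\Mb_i$. It vanishes on the rest of $C^\perp$, having spacelike compact support. Hence $p$ is invariant under translation by any $\nu\in EC_0^\infty(C^\perp;\RR)$ with all $q_i(\nu)=0$. Choose $\nu_i\in EC_0^\infty(C^\perp;\RR)$ with $q_j(\nu_i)=\delta_{ij}$. Taylor's formula in the directions $\nu_i$ gives
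\[
p=\sum_\alpha q^\alpha p_\alpha,\qquad p_\alpha(\phi)=\frac1{\alpha!}(\partial^\alpha p)\Bigl(\phi-\sum_iq_i(\phi)\nu_i\Bigr).
\]
Each $p_\alpha$ is a symbol, being a polynomial in the $q_i$ and the derivatives of $p$. It is invariant under translation by all of $EC_0^\infty(C^\perp;\RR)$, so Lemma~\ref{lem:symbol}(b) applies to it.

\emph{Conclusion.} Let $C_1\subseteq U$ be a thickening of $C$. In every case, Lemma~\ref{lem:symbol}(b) provides an element $b$ of degree $k$ and symbol $p$ which has the asserted form, with $C_1^\circ$ in place of $U$. It is fixed by the perturbations in $C_1^\perp$. Apply the induction hypothesis to $a-b$ and $C_1$.
\end{proof}

By Lemma~\ref{lem:red}(d), $\W$ is dynamically local whenever $(m,\xi)\ne(0,0)$. This includes the couplings left open in \cite{Fer13}.

\subsection{The interacting theory as a deformation}

By a \emph{deformation} of $\W$ we mean a functor $\B$ from $\Loc$ to complete torsion-free unital $*$-algebras over $\CC[[\lambda]]$, with natural surjective homomorphisms $\ev:\B\Mb\to\W\Mb$ of kernel $\lambda\B\Mb$. Arguing order by order, each $\B\psi$ is isometric, and it is invertible if $\W\psi$ is. So $\B$ is a theory, and it inherits additivity from $\W$. The map $\ev$ intertwines the relative Cauchy evolutions and sends $\B(\Mb;U)$ onto $\W(\Mb;U)$.

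\begin{lem}\label{lem:lift}
Let $\B$ be a deformation of $\W$ such that $\ev\B^\bullet(\Mb;C)\subseteq\W(\Mb;U)$ for all $\Mb$ and all multi-balls $C\subseteq U$. Then $\B$ is dynamically local.
\end{lem}
\begin{proof}
Choose successive thickenings $C=C_0,C_1,C_2,\dots$ inside $U$, and let $a_0\in\B^\bullet(\Mb;C)$. Given $a_j\in\B^\bullet(\Mb;C_j)$, there is $b_j\in\B(\Mb;C_{j+1}^\circ)$ with $\ev b_j=\ev a_j$. By (R1) and torsion-freeness, $a_{j+1}=(a_j-b_j)/\lambda$ lies in $\B^\bullet(\Mb;C_{j+1})$. Then $a_0=\sum_j\lambda^jb_j\in\B(\Mb;U)$, which is \eqref{eq:star}.
\end{proof}

Now let $n=4$ and let $V$ be a real polynomial. We recall the theory $\B_V$ with interaction $\lambda V(\phi)$ \cite{BF00,HW02,HW03}, using sequentially closed algebras as in \cite{CF09}. Take a relatively compact $O\in\OO(\Mb)$ and a test function $\theta$ equal to $1$ near $\overline O$. The fields with interaction $\lambda\theta V$ and their time-ordered products, smeared in $O$, generate a sequentially closed $\CC[[\lambda]]$-subalgebra $\B_\theta(O)$ of $(\W\Mb)[[\lambda]]$. A change of $\theta$ acts on it by conjugation with a unitary of the form $1+O(\lambda)$. We let $\B_V\Mb$ be the resulting inductive limit over $O$, completed with respect to the order of vanishing in $\lambda$. Local covariance of the time-ordered products makes $\B_V$ a functor, and the coefficient of $\lambda^0$ defines a natural map $\ev$.

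This is a deformation of $\W$. Indeed, one may compensate the interaction locally, as in \cite[\S 3]{CF09}. For $O_1$ relatively compact in $O$, this gives a unitary $v=1+O(\lambda)$ with
\[
v^{-1}\,\W^{\kin}(\Mb;O_1)\,v\subseteq\B_\theta(O),
\]
so $\ev$ is surjective. If $\ev b=0$, we can use surjectivity to cancel the successive coefficients of $b$, enlarging $O$ at each step. This gives $b=\sum_{j\ge1}\lambda^jb_j$ with $b_j\in\B_V\Mb$, so $b\in\lambda\B_V\Mb$.

We choose the renormalisation so that the interacting field $\Phi$ obeys its field equation \cite{HW05}. If $V$ has degree $r+1\ge1$, this reads
\begin{equation}\label{eq:eom}
\Phi_\Mb(Pf)=\lambda\,\Theta_\Mb(f),
\end{equation}
where $\Theta$ is a locally covariant field and $\ev\Theta_\Mb(f)$ has degree at most $r$, with symbol $c\int f\phi^r\,\vol$ for a constant $c\neq0$.

\subsection{Verification of dynamical locality}

\begin{thm}\label{thm:int}
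If $(m,\xi)\neq(0,0)$, every deformation of $\W$ is dynamically local. The interacting scalar theory $\B_V$ fails to be dynamically local if and only if $m=\xi=0$ and $V$ is constant.
\end{thm}
\begin{proof}
The first statement follows from Lemmas~\ref{lem:wick} and~\ref{lem:lift}. So let $m=\xi=0$. If $V$ is constant, the theory is free and the failure is known \cite{Fer13}: each $Q_i$ lies in every dynamical algebra, but fails to commute with the field in any region of $\Mb_i$.

Suppose that $V$ is not constant. We check the hypothesis of Lemma~\ref{lem:lift}. Let $a\in\B_V^\bullet(\Mb;C)$ and $C\subseteq U\subseteq\Sigma$. Choose a thickening $C_1\subseteq U$ of $C$, a multi-ball $C_2\subseteq\Sigma$ that meets every component of $\Sigma$ and has $C_1\subseteq C_2^\circ$, and a thickening $C_3$ of $C_2$. By Lemma~\ref{lem:wick}, $\ev a=\sum_\alpha Q^\alpha c_\alpha$ with $c_\alpha\in\W(\Mb;C_1^\circ)$. It suffices to show that $c_\alpha=0$ for $\alpha\neq0$.

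\emph{Step 1: the interacting charges react to a change of volume.} Put $\hat Q_i=\Phi_\Mb(\Box\chi_i)$ and let $h\in H(\Mb;C_2^\perp)$. Take step functions $\chi^+$ and $\chi^-$ on $\Mb_i$ that vary only at times later and earlier than $\supp h$, respectively. Then $\rho=\chi^+-\chi^-$ has compact support and equals $-1$ on $\Mb_i\cap\supp h$. Using \eqref{eq:eom} in $\Mb[h]$ gives
\[
\rce_\Mb[h]\,\Phi_\Mb(\Box\chi^+)=\Phi_\Mb(\Box\chi^-)+\lambda(\tau_h^-)^{-1}\Theta_{\Mb[h]}(\rho).
\]
Together with \eqref{eq:eom} in $\Mb$, this shows that $\rce_\Mb[h]\hat Q_i-\hat Q_i=\lambda\hat\kappa_i(h)$, where
\[
\hat\kappa_i(h)=(\tau_h^-)^{-1}\Theta_{\Mb[h]}(\rho)-\Theta_\Mb(\rho)+(\rce_\Mb[h]-\mathrm{id})\,\Theta_\Mb(\chi_i-\chi^+).
\]
The element $\kappa_i(h)=\ev\hat\kappa_i(h)$ has degree at most $r$.

Call $\phi\in\Sol(\Mb)$ \emph{normalised} if it equals $1$ on each $C_2^\perp\cap\Mb_i$ and $0$ on the rest of $C_2^\perp$. Such a $\phi$ also solves the wave equation on $\Mb[h]$, so $R_h\phi=\phi$. The symbol of $\kappa_i(h)$ at $\phi$ is therefore $-c\,\Delta_i(h)$, where
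\[
\Delta_i(h)=\int_{\Mb_i}(\vol_{\Mb[h]}-\vol_\Mb).
\]

\emph{Step 2: invariance of $a$ at first order.} Lift each $c_\alpha$ to $\hat c_\alpha\in\B_V(\Mb;C_1^\circ)$ and write $a=\sum_\alpha\hat Q^\alpha\hat c_\alpha+\lambda b$. Both $a$ and the $\hat c_\alpha$ are fixed by $\rce_\Mb[h]$. Hence
\begin{equation}\label{eq:first}
e(h)+(\rce_\Mb[h]-\mathrm{id})\ev b=0 ,
\end{equation}
where $e(h)$ is obtained from $\sum_\alpha Q^\alpha c_\alpha$ by replacing one factor $Q_i$ by $\kappa_i(h)$ in all possible ways and summing.

Suppose that some $c_\alpha$ with $\alpha\ne0$ is non-zero. Let $k$ be the largest value of $|\alpha|+\deg c_\alpha$ among these, and let $p_\alpha$ be the symbol of $c_\alpha$ in degree $k-|\alpha|$. Then $e(h)$ has degree at most $\ell=k-1+r$. Its symbol in that degree, at a normalised $\phi$, is
\[
-c\sum_i\Delta_i(h)\,s_i(\phi),\qquad s_i=\sum_{\alpha\neq0}\frac{\partial q^\alpha}{\partial q_i}\,p_\alpha .
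\]
The $p_\alpha$ depend only on the Cauchy data on $C_1$. These data and the numbers $q_i(\phi)$ can be prescribed independently for a normalised $\phi$, by adjusting the data on $C_2^\circ\setminus C_1$. We may therefore fix a normalised $\phi$ and an index $j$ with $s_j(\phi)\neq0$.

\emph{Step 3: the reaction cannot be cancelled.} Let $\delta$ be the derivation of $\W\Mb$ that generates translations of the field by $\phi$. It lowers degrees by one and differentiates symbols in the direction $\phi$. It commutes with $\rce_\Mb[h]$, because $\phi$ is a solution on both $\Mb$ and $\Mb[h]$. Applying $\delta^\ell$ to \eqref{eq:first} and putting $b'=\delta^\ell\ev b$, we find
\[
\rce_\Mb[h]b'-b'=\ell!\,c\sum_i\Delta_i(h)s_i(\phi)\,1\qquad\text{for all }h\in H(\Mb;C_2^\perp).
\]
By Lemma~\ref{lem:wick}, $b'$ is a polynomial in the $Q_i$ with coefficients in $\W(\Mb;C_3^\circ)$. So the left-hand side vanishes for $h\in H(\Mb;C_3^\perp)$. The right-hand side does not vanish for $h=fg$, where $f\ge0$ is a non-zero test function supported in $C_3^\perp\cap\Mb_j$. This contradiction completes the proof.
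\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Summary}

We have related dynamical locality to three familiar properties of quantum field theories. Additivity accounts for it in connected regions of spacetimes of Euclidean type. Duality extends it to all regions of all spatially non-compact spacetimes. Compact Cauchy surfaces require in addition that there be no local charges. The failure found in \cite{FV12b} for the massless field is an instance of this last obstruction, and Theorem~\ref{thm:int} shows that it disappears when a potential breaks the shift symmetry.

Connectedness of $O$ cannot be dropped from Theorem~\ref{thm:euclid}. Consider the subtheory of the massive free field generated by products of two smeared fields in the same component of spacetime. It is additive. In Minkowski space, a product of two fields localised in causally disjoint diamonds $O_1$ and $O_2$ belongs to the dynamical algebra of $O_1\cup O_2$, but not to the kinematic one.

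Injectivity of the morphisms cannot be dropped either. The universal Maxwell theory of \cite{FL16} is not dynamically local on spacetimes with Cauchy surface $\RR\times S^2$, which have Euclidean type. Our proof uses injectivity only in the passage to $\RR^d$ in Step 2, and this is exactly where the electric and magnetic charges of that theory are annihilated. The two failures found in \cite{FL16}, of injectivity and of dynamical locality, are thus linked: for connected regions in these spacetimes, the second cannot occur in an additive theory without the first.

We have not treated $n=2$. Our general converse to Theorem~\ref{thm:charge} is limited to split theories with locally inner relative Cauchy evolution. The SPASs property for extensions, formulated in \cite{FL16}, is also left open.

\subsection{Natural states and SPASs}

Two applications of dynamical locality in \cite{FV12a} can now be obtained from additivity. A \emph{natural state} is a family of states $\omega_\Mb$ with $\omega_\Nb\circ\A\psi=\omega_\Mb$ for every morphism $\psi:\Mb\to\Nb$. \emph{Extended locality} means that the kinematic algebras of causally disjoint regions intersect in $\CC1$.

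\begin{cor}
Let $\A$ be an additive theory of $*$-algebras or $C^*$-algebras with a natural state. Suppose that, in Minkowski space $\Mb_0$, the GNS vector $\Omega$ is cyclic for every kinematic algebra in the GNS representation $\pi$. Then $\pi(\A(\Mb_0;U))=\pi(\A\Mb_0)$ for every admissible $U$. In particular, $\pi(\A\Mb_0)$ is commutative if $\A$ is causal. If $\pi$ is faithful and extended locality holds, then $\A\Mb=\CC1$ for all $\Mb$.
\end{cor}
\begin{proof}
The first step is that of \cite[Thm~6.13]{FV12a}. A natural state is invariant under $\rce_{\Mb_0}[h]$, so $\pi(a)\Omega\mapsto\pi(\rce_{\Mb_0}[h]a)\Omega$ is an isometry. By (R1) and cyclicity it is the identity, and hence $\pi\circ\rce_{\Mb_0}[h]=\pi$.

Any compact subset of a Cauchy surface containing $U$ can be contracted into $U$ by a flow. Lemma~\ref{lem:shift} then gives $\pi(\A(\Mb_0;W))\subseteq\pi(\A(\Mb_0;U))$ for all relatively compact $W$ in that surface. Lemma~\ref{lem:red}(c) proves the first claim, since homomorphisms of $C^*$-algebras have closed range.

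Applying this to two disjoint sets $U$ gives commutativity in the causal case, and gives $\A\Mb_0=\CC1$ under the final hypotheses. Spacetimes with oriented-diffeomorphic Cauchy surfaces are joined by a chain of Cauchy morphisms \cite[Prop.~2.4]{FV12a}. So every $\A(\Mb;C^\circ)$ is isomorphic to a subalgebra of $\A\Mb_0$, and additivity completes the proof.
\end{proof}

\begin{cor}
Let $\eta:\A\to\B$ be a natural transformation between additive theories. If $\eta_\Mb$ is an isomorphism for one spacetime $\Mb$ of Euclidean type, then $\eta_\Nb$ is an isomorphism for every connected $\Nb$.
\end{cor}
\begin{proof}
Let $C$ be a ball in $\Mb$ and $b\in\B(\Mb;W)$, with $W\Subset C^\circ$. Choose a ball $B$ with $W\subseteq B\subseteq C^\circ$. By (R1), (R3) and Theorem~\ref{thm:euclid},
\[
\eta_\Mb^{-1}b\in\A^\bullet(\Mb;B)\subseteq\A(\Mb;C^\circ).
\]
By density, $\eta$ is an isomorphism on the spacetime $D(C^\circ)$. Chains of Cauchy morphisms extend this to all spacetimes with Cauchy surface $\RR^d$. In a connected $\Nb$, every multi-ball lies in the interior of a ball, so the range of $\eta_\Nb$ contains a generating family of subobjects of $\B\Nb$.
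\end{proof}

\end{document}
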